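# A sum-of-squares proof that the mixed modified Bessel system is perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that all multi-indices are normal for the mixed type multiple orthogonal polynomials built from $(I_\mu,I_{\mu+1})$ and $(K_\nu,K_{\nu+1})$. His proof rests on Stieltjes representations of ratios of Bessel functions and on the theory of Nikishin systems. We give a short proof that needs neither. One integration by parts handles both kinds of Bessel function and all multi-indices at once.

## 1. The theorem and its background

For $a,b>0$ and $x>0$, put
$$
\omega_\mu(x)=x^{\mu/2}I_\mu(2a\sqrt x),\qquad \rho_\nu(x)=x^{\nu/2}K_\nu(2b\sqrt x).
$$
Let $\mathbf n=(n_1,n_2)$ and $\mathbf m=(m_1,m_2)$ be pairs of nonnegative integers with $|\mathbf n|=|\mathbf m|+1$, where $|\mathbf n|=n_1+n_2$. We seek real polynomials $A_1,A_2$ with $\deg A_i\le n_i-1$ such that
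$$Q=A_1\omega_\mu+A_2\omega_{\mu+1}$$
satisfies
$$
\int_0^\infty Q\,x^j\rho_\nu\,dx=0\quad(0\le j<m_1),\qquad
\int_0^\infty Q\,x^j\rho_{\nu+1}\,dx=0\quad(0\le j<m_2). \tag{1}
$$
The zero polynomial has degree $-1$.

**Theorem.** *Let $\mu>-1$, $\mu+\nu>-1$ and $b>a>0$. For all $\mathbf n,\mathbf m$ as above:*

1. *there is a nonzero solution $(A_1,A_2)$, unique up to a constant factor;*
2. *the pair $(\mathbf n,\mathbf m)$ is normal, that is, $\deg A_1=n_1-1$ and $\deg A_2=n_2-1$;*
3. *$Q$ has exactly $|\mathbf m|$ zeros in $(0,\infty)$, and it changes sign at each of them.*

For $\nu>0$ this is the main theorem of Zhang [Z, Theorem 4.1].

### Previous work

The substance of the theorem is that both $(\omega_\mu,\omega_{\mu+1})$ and $(\rho_\nu,\rho_{\nu+1})$ are *AT systems*. For a pair $(u,v)$ this means that, whenever $(p,q)\neq(0,0)$ are polynomials with $\deg p<r$ and $\deg q<s$, the function $pu+qv$ has fewer than $r+s$ positive zeros. The passage from this property to the theorem is standard; see Fidalgo, Medina Peralta and Mínguez Ceniceros [FMM].

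Following Van Assche and Yakubovich [VY] and Coussement and Van Assche [CV], Zhang obtains the AT property from four ingredients:

- **(a)** the partial fraction expansion of $I_{\mu+1}/I_\mu$ over the zeros of $J_\mu$, taken from Ismail and Kelker [IK];
- **(b)** the Stieltjes representation of $K_{\nu-1}/K_\nu$ in terms of $J_\nu^2+Y_\nu^2$, due to Grosswald [G] and Ismail [I];
- **(c)** corresponding representations of the two reciprocal ratios;
- **(d)** the criterion [CV, Theorems 2 and 3] for a Nikishin pair to be an AT system, proved by determinantal identities in two ranges of multi-indices.

An alternative to (d) is the contour integral argument of Nikishin theory, as in Fidalgo and López Lagomasino [FL, §2]. That argument also takes the integral representations as its input. As Zhang notes, the general perfectness theorems of [FL] do not apply directly to these weights.

Mellin transform methods for related hypergeometric weights, due to Wolfs [Wo] and in the mixed case to Mañas [M], concern multi-indices near the diagonal. I know of no earlier proof for all multi-indices that avoids (a) and (b).

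### What is new

The contribution is the proof of the Lemma in Section 2, which replaces all of (a)–(d). It turns a linear dependence into a vanishing sum of integrals of squares. The only facts about Bessel functions that it uses are their derivative formulas, their positivity, and their size at $0$ and $\infty$. It needs no complex analysis, no zeros of Bessel functions, and no case distinction between multi-indices.

Integrating by parts in a scale variable is the classical device behind Lommel's integrals [Wa, §5.11] and the energy method for Sturm–Liouville problems. The observation here is that $r+s$ interpolation conditions cancel every boundary term that occurs, however they are divided between $r$ and $s$.

As a by-product, the hypothesis $\nu>0$ is weakened to $\mu+\nu>-1$.

## 2. The key lemma

We treat two cases together:

| Case | $u$ | $v$ | $\lambda$ | $\gamma$ | interval $T$ |
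|---|---|---|---|---|---|
| I | $\omega_\mu$ | $\omega_{\mu+1}$ | $\mu>-1$ | $a$ | $(0,1]$ |
| K | $\rho_\nu$ | $\rho_{\nu+1}$ | $\nu\in\mathbb R$ | $-b$ | $[1,\infty)$ |

In both cases $u>0$ on $(0,\infty)$ [DLMF, 10.25.2, 10.32.9]. The derivative formulas
$$
(z^{\pm\alpha}I_\alpha)'=z^{\pm\alpha}I_{\alpha\mp1},\qquad (z^{\pm\alpha}K_\alpha)'=-z^{\pm\alpha}K_{\alpha\mp1}
$$
of [DLMF, §10.29] become, in both cases,
$$
(x^{-\lambda}u)'=\gamma\,x^{-\lambda-1}v,\qquad v'=\gamma\,u. \tag{2}
$$
We also use the standard estimates [DLMF, 10.27.3, §10.30, §10.40]
$$
\begin{aligned}
x\to0:&\quad \omega_\alpha=O(x^\alpha), &&\rho_\alpha=O\big(x^{\min(\alpha,0)}|\log x|\big),\\
x\to\infty:&\quad \omega_\alpha=O\big(x^{\alpha/2}e^{2a\sqrt x}\big), &&\rho_\alpha=O\big(x^{\alpha/2}e^{-2b\sqrt x}\big).
\end{aligned} \tag{3}
$$

**Lemma.** *Let $r,s\ge0$ be integers with $N=r+s\ge1$. Let $f_1,\dots,f_N$ be the functions $x^iu$ $(0\le i<r)$ and $x^jv$ $(0\le j<s)$. Then, for distinct $x_1,\dots,x_N>0$,*
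$$
D(x_1,\dots,x_N):=\det\big[f_k(x_l)\big]_{k,l=1}^N\neq0 .
$$
*In particular, a nontrivial linear combination of $f_1,\dots,f_N$ has at most $N-1$ positive zeros.*

*Proof.* Suppose that real numbers $c_1,\dots,c_N$ satisfy $\sum_l c_lf_k(x_l)=0$ for every $k$. We must show that they all vanish. For integers $j\ge0$ and $t>0$, define
$$
U_j(t)=\sum_{l=1}^N c_l\,x_l^j\,u(tx_l),\qquad V_j(t)=\sum_{l=1}^N c_l\,x_l^j\,v(tx_l).
$$
Our assumption says that $U_i(1)=0$ for $i<r$ and $V_j(1)=0$ for $j<s$. If $i+j<N$, then $i<r$ or $j<s$. Hence
$$
U_i(1)V_j(1)=0\qquad(i+j<N). \tag{4}
$$

*Integration by parts.* By (2) and the chain rule,
$$
(t^{-\lambda}U_j)'=\gamma\,t^{-\lambda-1}V_j,\qquad V_j'=\gamma\,U_{j+1}, \tag{5}
$$
and therefore
$$
(t^{-\lambda}U_iV_j)'=\gamma\,\big(t^{-\lambda}U_iU_{j+1}+t^{-\lambda-1}V_iV_j\big).
$$
Integrate this over $T$, with $i+j<N$. The boundary term at $t=1$ vanishes by (4). By (3), the other boundary term vanishes too, and the integrals converge. Indeed, in case I we have $U_i=O(t^\mu)$ and $V_j=O(t^{\mu+1})$ at $0$, with $\lambda=\mu>-1$. In case K all these functions decay faster than any power of $t$ at $\infty$. We obtain
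$$
\int_T U_iU_{j+1}\,\frac{dt}{t^{\lambda}}
=-\int_T V_iV_j\,\frac{dt}{t^{\lambda+1}}
=\int_T U_{i+1}U_j\,\frac{dt}{t^{\lambda}}\qquad(i+j<N), \tag{6}
$$
where the second equality is the first with $i$ and $j$ exchanged.

Use (6) repeatedly to move one unit from the second index to the first. For $0\le k\le N$ this gives
$$
E_k:=(-1)^k\int_T U_0U_k\,\frac{dt}{t^{\lambda}}=
\begin{cases}
\displaystyle\int_T U_h^2\,\frac{dt}{t^{\lambda}}, & k=2h,\\[3mm]
\displaystyle\int_T V_h^2\,\frac{dt}{t^{\lambda+1}}, & k=2h+1.
\end{cases}
$$
So $E_0,\dots,E_N\ge0$.

*The sum of squares.* Write $\prod_{l=1}^N(z+x_l)=\sum_{k=0}^N\sigma_kz^k$. Every $\sigma_k$ is positive, because every $x_l$ is. This polynomial vanishes at each $z=-x_l$, so
$$\sum_{k=0}^N(-1)^k\sigma_kU_k\equiv0.$$
Multiplying by $t^{-\lambda}U_0$ and integrating over $T$ gives
$$
\sigma_0E_0+\sigma_1E_1+\dots+\sigma_NE_N=0 .
$$
Hence $E_0=0$, and so $U_0\equiv0$ on $T$. By (5), the functions $V_0,U_1,V_1,U_2,\dots$ then vanish on $T$ in turn. At $t=1$ we get
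$$
\sum_{l=1}^N c_l\,u(x_l)\,x_l^j=0\qquad(0\le j<N).
$$
This is a Vandermonde system with distinct nodes, and $u(x_l)>0$. So all $c_l=0$. ∎

## 3. Proof of the theorem

What remains is the standard Chebyshev system argument (compare [FMM] and [Z, §4]), which we give in full.

*Existence.* By (3), the integrands in (1) are $O(x^{\mu+\min(\nu,0)}|\log x|)$ at $0$. At $\infty$ they are bounded by a power of $x$ times $e^{-2(b-a)\sqrt x}$. So the integrals converge. Thus (1) is a homogeneous linear system of $|\mathbf m|$ equations in $|\mathbf m|+1$ unknowns, and it has a nonzero solution. Let $(A_1,A_2)$ be any nonzero solution.

*Sign changes.* By case I of the Lemma, $Q$ has at most $|\mathbf n|-1=|\mathbf m|$ positive zeros. Let $y_1<\dots<y_k$ be those at which it changes sign, and suppose that $k<|\mathbf m|$.

Choose $0\le r\le m_1$ and $0\le s\le m_2$ with $r+s=k+1$. Let $D$ be the corresponding determinant in case K of the Lemma, and put
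$$
P(x)=D(x,y_1,\dots,y_k).
$$
Expanding along the first column and using (1), we get $\int_0^\infty PQ\,dx=0$.

On the other hand, $D$ is continuous and nonzero on the convex set of strictly increasing positive tuples, so it has constant sign there. Sorting $(x,y_1,\dots,y_k)$ takes one transposition for each $y_i<x$. Hence $P$ vanishes exactly at $y_1,\dots,y_k$ and changes sign at each. So $PQ$ has one strict sign outside a finite set, and its integral cannot vanish. This contradiction shows that $k=|\mathbf m|$, which proves assertion 3.

*Normality.* Suppose that $\deg A_i<n_i-1$ for some $i$. Apply case I of the Lemma with $n_i$ lowered by one. It shows that $Q$ has at most $|\mathbf m|-1$ positive zeros, contrary to assertion 3. This proves assertion 2.

*Uniqueness.* Choose $i$ with $n_i\ge1$. By assertion 2, the coefficient of $x^{n_i-1}$ in $A_i$ is an injective linear functional on the space of solutions. That space is therefore one-dimensional, which completes the proof of assertion 1. ∎

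## 4. Remarks

**Dual polynomials.** Exchanging cases I and K in Section 3 proves the same three assertions for the dual forms $B_1\rho_\nu+B_2\rho_{\nu+1}$.

**The range of parameters.** Given $\mu>-1$, the condition $\mu+\nu>-1$ cannot be weakened. If it fails, then $\nu<0$, and $\omega_\mu\rho_\nu\sim Cx^{\mu+\nu}$ with $C>0$ is not integrable at $0$.

The wider range is relevant to the coupled matrix model of [Z, §8], where $(\mu,\nu)=(L-n,\,M-L)$ for matrix dimensions $L,M\ge n$. The condition $\nu>0$ holds only when $M>L$, whereas $\mu+\nu=M-n>-1$ always holds.
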